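\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\diverseties}{\textsc{SMTI-Diverse}}
\newcommand{\coqsat}{\textsc{Not-$\forall\exists$3SAT}}
\newcommand{\Stwo}{\Sigma^{\mathrm{P}}_2}
\newcommand{\umax}{\mathsf{u}_{\infty}}
\newcommand{\lmax}{\ell_{\infty}}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}
#1\\[0.2ex]\textbf{Input:} #2\\[0.2ex]\textbf{Question:} #3
\end{minipage}\end{center}}

\title{Stable Matchings with Diversity Constraints:\\ A Short Proof of $\Stwo$-Completeness with Two Colleges}
\author{Claude}
\date{Autonomous unpublished manuscript}

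\begin{document}
\maketitle

\begin{abstract}
In the problem \diverseties, students with overlapping types are to be assigned to colleges that set lower and upper quotas on each type. The question is whether some assignment meets all quotas and is stable. Chen, Ganian, and Hamm (IJCAI 2020) proved that this problem is $\Stwo$-complete, even with strict preferences, four colleges, upper quotas of at most three, and a guarantee that the quotas can be met.

We give a short proof of their theorem by a direct reduction from quantified 3SAT. The reduction has one student per literal, one further student, and only two colleges. We also show that the problem is in NP for one college, and for upper quotas of at most two.
\end{abstract}

\section{Introduction}\label{sec:intro}

A matching of students to colleges is \emph{stable} if no student and college would both gain by deviating from it. In controlled school choice, a college also has to respect \emph{lower and upper quotas} on the number of its students of each \emph{type}, and one student may have several types. A college may then have to dismiss a whole set of students in order to admit one whom it likes better. The problem of deciding whether a stable matching within the quotas exists is called \diverseties. \citet[Theorem~1]{CGH} showed that it is $\Stwo$-complete, which corrected earlier claims of membership in NP. This paper gives a simpler proof of their theorem.

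To see where the hardness comes from, consider a college that has two seats for some type, occupied by students $y$ and $\overline{y}$. It can admit an applicant~$d$ of that type only if one of the two leaves. If $d$ has many such types, then the college has to make many binary choices, and the students who stay form a truth assignment. A lower quota of one, on a type shared by three students, demands that one of the three stays. This is a 3SAT clause. Hence $d$ can be admitted exactly if a formula is satisfiable. A second college allows the matching to fix some of the variables beforehand, which supplies the outer quantifier.

Our results are as follows.
\begin{enumerate}
\item[(1)] We prove the theorem of Chen et al.\ with all of its restrictions, and for every fixed number $m\ge 2$ of colleges in place of $m=4$ (Theorem~\ref{thm:main}). The only external fact used is the hardness of quantified 3SAT.
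\item[(2)] With two more students, the reduction also covers the stability notion of \citet{AGSW}, and all lower quotas become at most one (Proposition~\ref{prop:d}).
\item[(3)] Unless $\mathrm{NP}=\Stwo$, hardness needs two colleges and an upper quota of at least three (Propositions~\ref{prop:one} and~\ref{prop:two}).
\end{enumerate}
The proof of (1) does not depend on (2) or (3).

\subsection{Related Work}

The only earlier proof of the theorem that we know of is that of \citet{CGH}, and we keep its outline. The following ideas are theirs: literals are students, variables and clauses are types, opposed preferences let the matching choose the outer variables, and a single pair $\{d,v\}$ tests the inner variables. Two changes remove the remaining parts of their proof.

First, they read the truth assignment from the students who \emph{leave} the college. They give $d$ every clause type and make the clause quotas exact, so that exactly one literal per clause has to leave. For this they first prove hardness of a restricted quantified 1-in-3 satisfiability problem, and they add one student per clause to fill the quotas. We read the assignment from the students who \emph{stay}. Ordinary clauses are then lower quotas, and neither the intermediate problem nor the clause students are needed.

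Second, they keep $d$ away from $v$ by a gadget with three further students and two further types, which they analyze in a separate lemma. We keep $d$ away by a lower quota at the other college. As a result, the feasible matchings of our instance are exactly the assignments of the outer variables. Table~\ref{tab:compare} compares the two reductions.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & \citet{CGH} & Theorem~\ref{thm:main}\\
\midrule
Reduction from & quantified 3SAT, via 1-in-3 & quantified 3SAT\\
Students besides the literals & one per clause, and four more & one\\
Types besides variables and clauses & two & none\\
Colleges & four & two\\
Auxiliary gadget & yes & no\\
\bottomrule
\end{tabular}
\caption{The two hardness proofs. Both use strict preferences and upper quotas of at most three, and both guarantee a feasible matching.}\label{tab:compare}
\end{table}

College admissions with type-specific quotas were studied by \citet{Abd}. \citet{Huang} proved NP-hardness for a related model with blocking coalitions. \citet{AGSW} proved by a reduction from \textsc{Set Cover} that it is NP-hard just to meet the quotas, so the use of lower quotas as covering constraints already occurs in their work. \citet{KI} obtained $\Stwo$-hardness in a different model, with cardinal utilities, blocking coalitions, and no lower quotas. Recently, \citet{CS} optimized diversity objectives over the matchings that are stable in the classical sense.

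\section{Preliminaries}\label{sec:prelim}

We use the model of \citet{CGH}. Inside a preference list, $[A]$ stands for the members of a set~$A$ in any fixed strict order.

\paragraph{Students, Colleges, and Types.}
An instance has $n$ students, $m$ colleges, and a set of types. Every student has a subset of the types. Students rank the colleges acceptable to them, and colleges rank the students acceptable to them, possibly with ties. Acceptability is mutual. Every college~$w$ has a capacity~$q_w$ and, for every type, a lower and an upper quota. We write $\lmax$ and $\umax$ for the largest lower and upper quota in the instance.

A \emph{matching}~$M$ assigns each student~$u$ to at most one acceptable college~$M(u)$, and $M(w)$ denotes the set of students assigned to~$w$. A student prefers every acceptable college to being unmatched.

\paragraph{Feasible and Stable Matchings.}
A set~$S$ of students is \emph{feasible for~$w$} if $|S|\le q_w$ and, for every type, the number of students in~$S$ with that type lies between the two quotas of~$w$. A matching~$M$ is \emph{feasible} if $M(w)$ is feasible for~$w$ for every college~$w$.

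A student~$u$ and an acceptable college~$w$ \emph{block}~$M$ if $u$ strictly prefers $w$ to her situation in~$M$ and there is a possibly empty set $U'\subseteq M(w)$, called a \emph{witness}, such that
\begin{enumerate}
\item[(i)] $w$ strictly prefers $u$ to every student in $U'$, and
\item[(ii)] $(M(w)\setminus U')\cup\{u\}$ is feasible for $w$.
\end{enumerate}
A matching is \emph{stable} if no pair blocks it.

\paragraph{The Problems.}
\diverseties{} asks whether a given instance has a matching that is both feasible and stable.

For a set $Z$ of Boolean variables, let $\overline{Z}=\{\overline{z}\mid z\in Z\}$ and $L_Z=Z\cup\overline{Z}$. We treat a clause as a set of literals and an assignment as the set of its true literals. So a \emph{$Z$-assignment} is a subset of $L_Z$ with exactly one literal of each variable, and it satisfies a clause if it intersects it. We reduce from the complement of $\forall\exists$3SAT, which is $\Stwo$-complete \citep{Sto,Wra}.

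\decprob{\coqsat}
{Disjoint sets $X$ and $Y$ of variables, and a set $\phi$ of clauses over $X\cup Y$ with at most three literals each.}
{Is there an $X$-assignment that is not \emph{extendable}, that is, not contained in any $(X\cup Y)$-assignment that satisfies all clauses of $\phi$?}

We may assume that \emph{every clause contains a literal from $L_Y$}. Indeed, a clause $C\subseteq L_X$ is either a tautology and can be deleted, or some $X$-assignment falsifies it. In the latter case the answer is yes, and we replace the input by the fixed yes instance with $X=\{x\}$, $Y=\{y\}$, and $\phi=\{\{y\},\{\overline{y}\}\}$. We may also assume that $Y$ and $\phi$ are nonempty, by adding to $Y$ a new variable~$y$ and to $\phi$ the clause $\{y,\overline{y}\}$.

\section{How Little Does Hardness Need?}\label{sec:hard}

\subsection{General Complexity}

The case $m=4$ of the following statement is the theorem of Chen et al.

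\begin{theorem}\label{thm:main}
\diverseties{} is $\Stwo$-complete. For every fixed $m\ge 2$, it is $\Stwo$-hard on instances that have $m$ colleges, no ties, $\umax=3$, and at least one feasible matching.
\end{theorem}

\begin{proof}
Let $(X,Y,\phi)$ be an instance of \coqsat{}. We begin with $m=2$.

\paragraph{The students and their types.}
There is one type for each variable and one for each clause. The students are the literals in $L_X\cup L_Y$ and one further student~$d$. A literal has the type of its variable and the types of the clauses that contain it. Student~$d$ has the types of all variables in~$Y$, and no others.

\paragraph{The colleges and the preference lists.}
There are two colleges, $v$ and~$w$. Both have capacity~$n$, so capacities never matter. The lists and the quotas, written as [lower, upper], are as follows for all $x\in X$, $y\in Y$, and $C\in\phi$.
\begin{center}
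\begin{tabular}{ll|llccc}
\toprule
Student & List & College & List & Type $x$ & Type $y$ & Type $C$\\
\midrule
$x$ & $v\succ w$ & $v$ & $d\succ[\overline{X}]\succ[X]\succ[L_Y]$ & $[1,1]$ & $[2,2]$ & $[1,3]$\\
$\overline{x}$ & $w\succ v$ & $w$ & $[X]\succ[\overline{X}]\succ d$ & $[1,1]$ & $[1,1]$ & $[0,3]$\\
$y$, $\overline{y}$ & $v$ & & & & &\\
$d$ & $v\succ w$ & & & & &\\
\bottomrule
\end{tabular}
\end{center}
The instance can be built in polynomial time, has no ties, and has $\umax=3$. No set of students exceeds the upper quota of a clause type, since at most three students have that type. For an $X$-assignment~$\sigma$, define the matching $M_\sigma$ by
\[
M_\sigma(v)=\sigma\cup L_Y \qquad\text{and}\qquad M_\sigma(w)=(L_X\setminus\sigma)\cup\{d\}.
\]

\begin{claim}\label{cl:feasible}
The feasible matchings are exactly the matchings $M_\sigma$.
\end{claim}
\begin{claimproof}
Each $M_\sigma$ meets the quotas of the variable types by construction. It meets those of the clause types because every clause intersects $L_Y\subseteq M_\sigma(v)$.

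Conversely, take a feasible matching. College~$w$ needs a student of each type $y\in Y$, and $d$ is the only such student acceptable to it. So $d$ is at~$w$. College~$v$ needs two students of type~$y$, so it has both $y$ and~$\overline{y}$. For $x\in X$, each college has exactly one of $x$ and~$\overline{x}$.
\end{claimproof}

\begin{claim}\label{cl:others}
No pair other than $\{d,v\}$ blocks $M_\sigma$.
\end{claim}
\begin{claimproof}
The students in $L_Y$ have their only choice. If a literal of a variable $x\in X$ is not at her first choice, then the opposite literal is there. The upper quota for type~$x$ is one, so every witness would have to contain the opposite literal. This violates~(i): the first choice of~$x$ is~$v$, which prefers~$\overline{x}$, and the first choice of~$\overline{x}$ is~$w$, which prefers~$x$.
\end{claimproof}

\begin{claim}\label{cl:core}
The pair $\{d,v\}$ blocks $M_\sigma$ if and only if $\sigma$ is extendable.
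\end{claim}
\begin{claimproof}
Student~$d$ prefers $v$ to~$w$, and $v$ ranks $d$ first. So the pair blocks if and only if $S\cup\{d\}$ is feasible for~$v$ for some set $S\subseteq\sigma\cup L_Y$ of students who stay. The three kinds of quotas of~$v$ say, in turn, that $S$ contains~$\sigma$, that $S$ contains exactly one literal of each $y\in Y$ (the other seat is taken by~$d$), and that $S$ intersects every clause. Together they say that $S$ is a satisfying assignment that contains~$\sigma$.
\end{claimproof}

By the three claims, a feasible matching always exists, and a feasible and stable one exists if and only if some $X$-assignment is not extendable. This proves hardness for $m=2$.

For larger~$m$, add $m-2$ pairs, each made of a college and a student without types who are acceptable only to each other. The new colleges have capacity one, lower quotas zero, and upper quotas one. These pairs do not interact with the rest of the instance, and matching each of them is feasible and creates no blocking pair.

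Finally, an arbitrary instance is a yes instance if and only if there \emph{exists} a matching~$M$ such that, \emph{for all} students~$u$, colleges~$w$, and sets $U'\subseteq M(w)$, the matching is feasible and $u$ and~$w$ do not block it with witness~$U'$. The condition after the quantifiers can be tested in polynomial time, so the problem is in $\Stwo$.
\end{proof}

\begin{example}
Let $X=\{x\}$ and $Y=\{y\}$, with clauses $C_1=\{x,y\}$ and $C_2=\{x,\overline{y}\}$. There are two feasible matchings. In the first, $v$ has $\{x,y,\overline{y}\}$ and can replace $y$ by~$d$, because $x$ has both clause types. In the second, $v$ has $\{\overline{x},y,\overline{y}\}$. Now $y$ is its only student of type~$C_1$ and $\overline{y}$ is its only student of type~$C_2$. Neither can leave, and the matching is stable.
\end{example}

\subsection{The Case of d-Blocking Pairs}

\citet{AGSW} count a blocking pair only if the college that the student leaves, if any, remains feasible without her. Chen et al.\ call such a pair \emph{d-blocking}, and their reduction also gives hardness for this notion. We call a matching \emph{d-stable} if it has no d-blocking pair. Every stable matching is d-stable.

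In the reduction above, $w$ needs~$d$, so $\{d,v\}$ is never d-blocking. To cover d-stability, we hold $d$ at~$w$ by two more students instead of a lower quota. They play the role of the gadget of \citet[Lemma~1]{CGH}. Together with~$d$, they imitate the example of \citet{MM} in which residents with sizes have no stable matching.

\begin{proposition}\label{prop:d}
It is $\Stwo$-complete to decide whether a feasible and d-stable matching exists. Both this problem and \diverseties{} are $\Stwo$-hard on instances that have two colleges, no ties, $\lmax=1$, $\umax=3$, and at least one feasible matching.
\end{proposition}

\begin{proof}
Membership follows as in Theorem~\ref{thm:main}. For hardness, change the two-college instance as follows.
\begin{itemize}
\item Set the lower quotas of all types $y\in Y$ to zero at both colleges.
\item Add a student~$e$ with list $w\succ v$ and a student~$f$ who accepts only~$w$. College~$v$ ranks $e$ first, and the list of~$w$ now ends with $d\succ f\succ e$. Raise both capacities by two.
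\item For each two of $d,e,f$, add a type that only these two students have. The new lower quotas are zero. The new upper quotas are one, except that $w$ has upper quota two for the type of $d$ and~$e$.
\end{itemize}
Thus no two of $d,e,f$ can share a college, except for $d$ and~$e$ at~$w$. None of the three has a type with a positive lower quota. Hence any of them may be dismissed, and a blocking pair is d-blocking whenever its student is one of the three or is unmatched. Let $M'_\sigma$ be $M_\sigma$ with $e$ added to~$w$. This matching is feasible.

We first show that every feasible and d-stable matching~$M$ is some $M'_\sigma$. Suppose that $d\notin M(w)$. Then $f\in M(w)$, since otherwise $\{f,w\}$ blocks with witness $M(w)\cap\{e\}$. So $e\notin M(w)$. Then $e\in M(v)$, since otherwise $\{e,v\}$ blocks with witness $M(v)\cap\{d\}$. So $d$ is unmatched, and $\{d,w\}$ blocks with witness $\{f\}$, a contradiction. Therefore $d\in M(w)$, and $f$ is unmatched. Now $e\in M(w)$ and $L_Y\subseteq M(v)$, since a missing student would block with the empty witness. As before, the quotas put one literal of each $x\in X$ at each college.

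It remains to examine $M'_\sigma$. Student~$e$ has her first choice, and $f$ would have to displace~$d$, whom $w$ prefers. The literals do not block, by the proof of Claim~\ref{cl:others}. As in Claim~\ref{cl:core}, the pair $\{d,v\}$ blocks if and only if some $S\subseteq\sigma\cup L_Y$ contains~$\sigma$, contains \emph{at most} one literal of each $y\in Y$, and intersects every clause. Such a set exists if and only if $\sigma$ is extendable. So $M'_\sigma$ is stable if $\sigma$ is not extendable, and it is not even d-stable otherwise.
\end{proof}

\section{Algorithmic Results}\label{sec:algos}

We now show that the values $m=2$ and $\umax=3$ cannot be lowered unless $\mathrm{NP}=\Stwo$. Both results allow ties. The first uses a standard lexicographic argument.

\begin{proposition}\label{prop:one}
If $m=1$ and a feasible matching exists, then a feasible and stable matching exists. Hence \diverseties{} with one college is in \textnormal{NP}.
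\end{proposition}

\begin{proof}
Order the acceptable students from best to worst for the college, breaking ties arbitrarily. Let $S$ be the feasible set of them whose characteristic vector is lexicographically largest. Suppose that a student $u\notin S$ blocks with witness~$U'$. All students in~$U'$ come after~$u$, so $(S\setminus U')\cup\{u\}$ is a lexicographically larger feasible set, a contradiction. Thus any feasible matching certifies a yes instance.
\end{proof}

\begin{proposition}\label{prop:two}
If $\umax\le 2$, then the stability of a feasible matching can be tested in polynomial time. Hence \diverseties{} with $\umax\le 2$ is in \textnormal{NP}.
\end{proposition}

\begin{proof}
Let $M$ be feasible, and let a student~$u$ strictly prefer an acceptable college~$w$ to her situation in~$M$. Introduce a Boolean variable for each student in $M(w)$, which is true if she stays. Condition~(i) forces some of these variables to be true. Each type is held by at most two students in $M(w)$. So its quotas in condition~(ii) constrain at most two variables, and can be written as clauses with at most two literals.

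If $|M(w)|<q_w$, then the capacity imposes no condition. Otherwise it requires that somebody leaves, and we try each student in $M(w)$ in that role. Whether $u$ and~$w$ block is therefore decided by at most~$n$ instances of 2SAT, each solvable in linear time \citep{APT}.
\end{proof}

\section{Conclusion}

The $\Stwo$-hardness of \diverseties{} follows from a direct translation of quantified 3SAT. The matching chooses the outer variables, the students who stay after a deviation choose the inner ones, and the clauses are lower quotas.

\citet{CGH} showed that the problem is in NP when $\lmax=0$. Together with our results, this settles which constant bounds on $m$, $\lmax$, and $\umax$ leave the problem $\Stwo$-complete. It is $\Stwo$-complete as soon as two colleges, lower quotas of one, and upper quotas of three are allowed, and it is in NP if any one of these bounds is smaller. In our reductions, $d$ has unboundedly many types. A natural next step is a similar classification that also takes the number of types per student into account.

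\end{document}
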